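\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{pgfplots}
\pgfplotsset{compat=newest}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vex}{vex}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Maxmin Persuasion with a Known Mean Type]{Maxmin Persuasion with a Known Mean Type:\\ Arbitrary Priors and Nonlinear Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Sender tries to persuade a Receiver whose private cutoff has a known mean but an unknown distribution, and she judges experiments by their worst case. Sapiro-Gheiler (2024) showed that a uniform distribution of posterior means with an atom at its lower end is optimal for binary priors and, over part of the range of mean cutoffs, for unimodal and finite priors. I solve the problem for every prior and every mean cutoff. Sender's value is the convex envelope of a function that equals one below the prior mean and half of her known-cutoff value above it. Whenever the value is positive, exactly one truncated uniform distribution is optimal, and it is the least informative optimum. I also find all other optima and a worst-case type distribution. The uniform shape does not depend on linear preferences: it is optimal on any compact state space, provided that the marginal Receiver type is continuous in the posterior belief. The method extends to other moment conditions and to variational preferences.

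\medskip
\noindent\emph{JEL Classification:} D81, D82, D83
\end{abstract}

\maketitle

\section{Introduction}

Consider a manufacturer who must design a public test of a new product. Each buyer purchases if the result makes the product look good enough, and buyers disagree about how good that is. The manufacturer knows the standard of the average buyer and nothing else about how standards are distributed. She therefore ranks tests by the sales they secure against the least favorable population. Which test should she run, and how much does her ignorance cost her? Does the answer depend on the distribution of quality, or on buyers being risk neutral?

\citet{SG2024} posed this problem as Bayesian persuasion \citep{KG2011} by a Sender with maxmin preferences \citep{GS1989}. In his model the state has prior mean $\pi$, Receiver compares the posterior mean to a private cutoff, and an adversarial Nature picks any cutoff distribution on $[0,1]$ with mean $r^*$. He solves the binary-state case. For a class of smooth unimodal priors, and similarly for finite priors, he obtains two results about \emph{double-truncated uniform distributions} (DTUs), which are uniform on an interval apart from an atom at its lower end. A particular DTU is optimal when $r^*$ is below a threshold $q_i$ (his Proposition 2). No distribution outperforms all DTUs when $r^*\geq\pi$ (his Proposition 3), although the best DTU is not identified and is shown to exist only under a further condition. The range $q_i<r^*<\pi$ and general priors are left open.

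I first solve that model completely. Let $K(r)$ be the probability with which Sender could persuade a Receiver known to have cutoff $r$. For every prior, her maxmin value as a function of $r^*$ is the convex envelope of the function that equals $1$ below $\pi$ and $K/2$ from $\pi$ onward (Proposition \ref{prop:value}). The tangent to this envelope at $r^*$ gives the unique optimal DTU, the set of all optimal distributions, and an equilibrium strategy for Nature (Proposition \ref{prop:linear}). In particular, one and the same DTU is optimal for all $r^*\leq\pi$, which settles the open range.

I then remove linearity. The state may lie in any compact metric space, and the type who is just indifferent may be any continuous function of the posterior. This allows for risk aversion, multidimensional quality, and disagreement about the prior. The feasible distributions are no longer described by mean-preserving contractions, but a DTU is still optimal, and every optimal experiment can be garbled into an optimal one that induces a DTU (Proposition \ref{prop:general}).

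\section{Related Literature}

The closest work is \citet{SG2024}. I take from it the model, the class of DTUs, and the idea of studying Sender's worst-case payoff through a tangent line at $r^*$. That paper checks feasibility by counting crossings between a DTU and the prior, which is where unimodality enters. I instead write feasibility in terms of upper-tail means, the transform of \citet{HL1930}, where it becomes linear in the tangent line.

With a binary state the problem is a version of the Lotto games of \citet{M1993}, \citet{SP2006}, and \citet{H2016}. Uniform strategies are familiar in those games, as is the fact that the weaker player wins with probability equal to half the ratio of the budgets. Proposition \ref{prop:value} extends this factor of one half to arbitrary priors. Related games between competing Senders are studied by \citet{BC2015}, \citet{HKB2019}, and \citet{DTWZ2024}.

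\citet{KMZL2017} analyze the linear model with a known type distribution, and \citet{KCW2025} analyze nonlinear preferences without ambiguity. Other forms of robustness appear in \citet{HW2021}, \citet{K2022}, \citet{BTXZ2022}, and \citet{GHS2026}. My treatment of higher moments parallels \citet{C2018}, where a seller's robust transfer rule is the monotone hull of a polynomial.

The nonlinear results rest on a garbling argument (Lemma \ref{lm:trunc}). For posterior means it is related to the standard decomposition of the increasing convex order into first-order dominance and the convex order \citep[Section 4.A]{SS2007}. Using continuity to move posteriors until a statistic falls to a target level recalls the securability argument of \citet{LR2020}, and the pairwise averaging in my proof is the usual transfer argument from majorization theory. \citet{YZ2024} and \citet{KW2024} characterize the feasible distributions of one nonlinear statistic, the posterior quantile.

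\section{Model}

\subsection{Setup and Preferences}
The state $\omega$ lies in a compact metric space $\Omega$ and has prior $\mu_0$. Spaces of probability measures carry the weak topology. Receiver (he) has a private type $r\in[0,1]$, independent of the state, and takes an action $a\in\{0,1\}$. The payoff of Sender (she) is $a$. Receiver's behavior is described by a continuous function $\theta:\Delta(\Omega)\to[0,1]$: at posterior $\mu$, type $r$ chooses $a=1$ if and only if $\theta(\mu)>r$. I call $\theta(\mu)$ the \emph{marginal type}.

The model of \citet{SG2024} is the \emph{linear setting}, where $\Omega=[0,1]$, Receiver's utility is $a(\omega-r)$, and $\theta(\mu)=\E_\mu[\omega]$. More generally, let his utility be $a\,v(\omega,r)$, with $v$ continuous, strictly decreasing in $r$, and satisfying $v(\omega,0)\geq0\geq v(\omega,1)$. Then $\theta(\mu)$ is the unique root of $\E_\mu[v(\omega,r)]=0$. The model also covers a Receiver who compares $r$ to a continuous certainty equivalent, or who distorts $\mu$ continuously before acting.

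\subsection{The Maxmin Persuasion Problem}
An \emph{experiment} is a distribution $\tau$ over posteriors that averages to $\mu_0$. The set of experiments is convex and compact. Following \citet{B1953}, I call $\tau'$ a \emph{garbling} of $\tau$ if $\int\phi\,d\tau'\leq\int\phi\,d\tau$ for every continuous convex $\phi$. Let $G_\tau$ be the cdf of the marginal type under $\tau$. Type $r$ is then persuaded with probability $S_\tau(r)=1-G_\tau(r)$.

Let $\mathcal T(r^*)$ be the set of distributions on $[0,1]$ with mean $r^*$. Sender's payoff from $\tau$ and her value are
\[
W_\tau(r^*)=\inf_{T\in\mathcal T(r^*)}\int S_\tau\,dT,
\qquad
V(r^*)=\sup_\tau W_\tau(r^*).
\]
Throughout, $r^*\in(0,1)$. Her value against a known type $r$ is $K(r)=\sup_\tau S_\tau(r)$.

\subsection{Guarantees and DTUs}
A \emph{guarantee} of $\tau$ is an affine function $A$ with $A\leq S_\tau$ on $[0,1]$. Every guarantee has $A(0)\leq1$ and $A(1)\leq0$. A guarantee that is positive at $r^*$ therefore has the form
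\[
A(q)=\beta(u-q),\qquad \beta>0,\quad 0<u\leq1,\quad \beta u\leq1.
\]
I call lines of this form \emph{admissible}. Given an admissible line and $\ell\in[0,u]$, the DTU with parameters $(\beta,u,\ell)$ is the cdf
\begin{equation}\label{eq:dtu}
G(q)=\begin{cases}0 & q<\ell,\\ 1-\beta(u-q) & \ell\leq q\leq u,\\ 1 & q>u.\end{cases}
\end{equation}
Its \emph{intercept} is $1-\beta u$. It reduces to a point mass when $\ell=u$.

The first lemma restates the concavification lemma of \citet{SG2024}.\footnote{The lemma also shows that tie-breaking is irrelevant if no experiment gives positive probability to $\theta=1$. In that case an affine function below $r\mapsto\tau(\theta\geq r)$ is also below $S_\tau$, by taking limits from the right, so every tie-breaking rule yields the same guarantees.}

\begin{lemma}\label{lm:guar}
$W_\tau(r^*)$ is the maximum of $A(r^*)$ over the guarantees $A$ of $\tau$. The function $V$ is convex, and $V(r^*)>0$ if and only if $K(r^*)>0$.
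\end{lemma}
\begin{proof}
Integrating $A\leq S_\tau$ gives $A\leq W_\tau$. Conversely, $W_\tau$ is convex and lies below $S_\tau$, so its supporting line at $r^*$ is a guarantee. As a supremum of convex functions, $V$ is convex, and clearly $V\leq K$. If $S_\tau(r^*)>0$, right-continuity gives $u\in(r^*,1)$ with $S_\tau(u)>0$. Then $S_\tau(u)(1-q/u)$ is a guarantee that is positive at $r^*$.
\end{proof}

\section{The Linear Setting}\label{sec:lin}

Let the prior be any cdf $F$ on $[0,1]$ with mean $\pi\in(0,1)$, and let $\bar\omega=\max\supp(F)$. For a cdf $G$ on $[0,1]$, define the upper quantile function and its integral by
\[
Q_G(s)=\min\{q\in[0,1]:1-G(q)\leq s\},\qquad L_G(p)=\int_0^pQ_G(s)\,ds.
\]
A distribution $G$ of posterior means is feasible if and only if it is a mean-preserving contraction of $F$ \citep{B1953}. Equivalently, $L_G\leq L_F$ on $[0,1]$ and $L_G(1)=\pi$ \citep[Section 3.A]{SS2007}. I identify experiments with feasible distributions in this section.

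\subsection{Sender's Value}
Let $M(p)=L_F(p)/p$ be the mean of the highest fraction $p$ of states, with $M(0)=\bar\omega$. Against a known type, Sender pools as many high states as she can. Hence $K(r)=1$ for $r<\pi$, $K(r)=0$ for $r\geq\bar\omega$, and in between $K(r)$ is the unique solution of $M(p)=r$. Define
\[
\kappa(r)=\begin{cases}1 & r<\pi,\\ K(r)/2 & r\geq\pi,\end{cases}
\]
and let $\vex\kappa$ be the largest convex function on $[0,1]$ that lies below $\kappa$.

\begin{proposition}\label{prop:value}
For every prior $F$ and every $r^*\in(0,1)$, Sender's value is $V(r^*)=(\vex\kappa)(r^*)$.
\end{proposition}
\begin{proof}
See Appendix A1.
\end{proof}

Thus, whenever the average Receiver would reject at the prior, ambiguity costs Sender at least half of what she could obtain against him alone. To see where the half comes from, suppose that $A$ is a guarantee. The posterior mean $q$ at upper quantile $s$ must then satisfy $A(q)\leq s$. Average this inequality over $s\in(0,p)$. The highest fraction $p$ of posterior means averages at most $M(p)$, so $A(M(p))\leq p/2$. The proof shows that these inequalities, together with $A(0)\leq1$, are also sufficient.

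\subsection{Optimal Distributions}
If $r^*\geq\bar\omega$, every experiment yields zero. The next result covers all other cases.

\begin{proposition}\label{prop:linear}
Let $r^*<\bar\omega$. Then $V$ is differentiable at $r^*$, and its tangent there is an admissible line $A^*(q)=\beta(u-q)$. There is a largest $p\in[0,1]$ with $A^*(M(p))=p/2$; call it $p^*$.
\begin{enumerate}[label=(\alph*)]
\item A feasible $G$ is optimal if and only if $1-G\geq A^*$ on $[0,1]$. Every optimal $G$ has $\max\supp(G)=u$ and $Q_G(s)=u-s/\beta$ for $s\in(0,p^*)$.
\item Exactly one DTU, $G^*$, is optimal. Its parameters are $\beta$, $u$, and
\[
\ell=u-\frac{1-\sqrt{1-2\beta(u-\pi)}}{\beta}.
\]
It is a mean-preserving contraction of every optimal distribution.
\item $G^*$ is the only optimal distribution if and only if $Q_F$ is constant on $(p^*,1)$, a condition that holds vacuously when $p^*=1$.
\item Some $T^*\in\mathcal T(r^*)$ holds every feasible $G$ to a payoff of at most $V(r^*)$. It is a mixture of at most two distributions, each of which is $\delta_0$, $\delta_{\bar\omega}$, or a uniform distribution $U[x,u]$.
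\end{enumerate}
\end{proposition}
\begin{proof}
See Appendices A2 and A3.
\end{proof}

By part (a), all optimal distributions are uniform in their top $p^*$ quantiles. By part (b), the DTU is the one that a Sender with any reason to prefer less disclosure would select. Part (c) explains why \citet{SG2024} finds uniqueness with a binary state and $\pi\leq1/2$: there, all states outside the top $p^*$ quantiles equal zero.

\subsection{Small and Intermediate $r^*$}
Define
\[
\hat u=\min_{p\in[0,1]}\frac{2M(p)}{2-p},
\]
let $\hat p$ be the smallest minimizer, and put $\hat r=M(\hat p)$. Note that $\hat r\geq M(1)=\pi$.

\begin{corollary}\label{cor:small}
Let $r^*<\bar\omega$. The tangent $A^*$ satisfies $A^*(0)=1$ if and only if $r^*\leq\hat r$. In that case $V(r^*)=1-r^*/\hat u$, and $G^*$ has
\[
\beta=1/\hat u,\qquad u=\hat u,\qquad \ell=\sqrt{\hat u(2\pi-\hat u)}.
\]
Moreover, every optimal distribution then has concavification $\min\{1,q/\hat u\}$.
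\end{corollary}
\begin{proof}
See Appendix A4.
\end{proof}

This is the zero-intercept DTU in Proposition 2 of \citet{SG2024}. That result therefore holds for every prior and on the whole range $r^*\leq\hat r$, which contains the interval $(q_i,\pi)$. The threshold $\hat r$ cannot be raised.

\subsection{Large $r^*$ with a Unimodal Prior}
For unimodal priors, no further convexification is needed beyond $\hat r$.

\begin{corollary}\label{cor:uni}
Let $F$ have a density that is continuous and positive on $(0,1)$, nondecreasing up to some mode, and nonincreasing after it. For $r^*\in(\hat r,1)$, let $x$ solve $\E_F[\omega\mid\omega\geq x]=r^*$. Then
\[
V(r^*)=\frac{K(r^*)}{2}=\frac{1-F(x)}{2},\qquad u=2r^*-x,\qquad \beta=\frac{1-F(x)}{2(r^*-x)},
\]
and Nature can take $T^*=U[x,2r^*-x]$.
\end{corollary}
\begin{proof}
See Appendix A4.
\end{proof}

Figure \ref{fig:tri} illustrates the solution for the density $4\min\{\omega,1-\omega\}$. Here $\hat r=\sqrt5/3$. For all $r^*\leq\hat r$, the optimal DTU has support $[1/3,(3+\sqrt5)/6]$. For larger $r^*$, Sender's value is $\frac94(1-r^*)^2$.

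\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{axis}[axis lines=left,width=10cm,height=6.5cm,xmin=0,xmax=1.05,ymin=0,ymax=1.1,
xtick={0,0.5,0.7454,1},xticklabels={$0$,$\pi$,$\hat r$,$1$},ytick={0,0.5,1}]
\addplot[gray,dashed,thick,domain=0:0.5] ({(0.5-4*x^3/3)/(1-2*x^2)},{1-2*x^2});
\addplot[gray,dashed,thick,domain=0.6667:1] {4.5*(1-x)^2};
\addplot[blue,very thick,domain=0:0.5] {1};
\addplot[blue,very thick,domain=0:0.5] ({(0.5-4*x^3/3)/(1-2*x^2)},{0.5-x^2});
\addplot[blue,very thick,domain=0.6667:1] {2.25*(1-x)^2};
\addplot[orange,thick,domain=0:0.7454] {1-x/0.8727};
\addplot[orange,thick,domain=0.7454:1] {2.25*(1-x)^2};
\end{axis}
\end{tikzpicture}
\caption{The triangular prior. The known-type value $K$ is dashed, $\kappa$ is blue, and the maxmin value $V=\vex\kappa$ is orange.}
\label{fig:tri}
\end{figure}

\section{The Nonlinear Setting}\label{sec:gen}

I now return to an arbitrary state space and an arbitrary continuous $\theta$. If $K(r^*)=0$, every experiment again yields zero.

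\begin{proposition}\label{prop:general}
Let $K(r^*)>0$. Then $V$ is differentiable at $r^*$, and its tangent there is an admissible line $A^*(q)=\beta(u-q)$.
\begin{enumerate}[label=(\alph*)]
\item An optimal experiment exists, and $\tau$ is optimal if and only if $S_\tau\geq A^*$ on $[0,1]$.
\item Every optimal experiment has a garbling that is optimal and under which the marginal type follows a DTU with parameters $(\beta,u,\ell)$, for some $\ell\in[0,u]$.
\item Every optimal $\tau$ has $G_\tau(u)=1$, and $G_\tau(q)=1-\beta(u-q)$ at each $q\in[0,u]$ with $\beta(u-q)<K(u)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix B3.
\end{proof}

Part (b) says that a DTU is always sufficient. Part (c) says that a uniform upper tail is necessary whenever type $u$ can be persuaded at all.

Continuity of $\theta$ cannot be dropped. Suppose that there are two equally likely states, and that $\theta$ equals $1$ when the high state has probability at least $3/4$ and $0$ otherwise. Then no DTU secures a positive payoff, while full disclosure secures $(1-r^*)/2$.

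The main step in the proof is the following description of what garbling can achieve.

\begin{lemma}\label{lm:trunc}
Let $\tau$ be an experiment and $H$ a cdf on $[0,1]$ with $G_\tau\leq H$. Then there are a garbling $\tau'$ of $\tau$ and a number $\ell\in[0,1]$ such that $G_{\tau'}(q)=0$ for $q<\ell$ and $G_{\tau'}(q)=H(q)$ for $q\geq\ell$.
\end{lemma}
\begin{proof}
See Appendix B1.
\end{proof}

The idea is that a posterior which is more persuasive than $H$ requires can absorb a little of the least persuasive posterior. Once no such transfer remains, each posterior either meets its target exactly or coincides with the least persuasive one. The posteriors of the second kind form the atom at $\ell$. Taking $H=\min\{1,1-A^*\}$ produces a DTU.

\section{Extensions}\label{sec:ext}

Both extensions apply to an arbitrary continuous $\theta$.

\subsection{Flexible Mean Receiver Types}
Suppose that Nature may choose any mean $m$ at a convex cost $c(m)$, as in the variational preferences of \citet{MMR2006}. Sender then maximizes $\inf_{m\in[0,1]}\{W_\tau(m)+c(m)\}$. \citet{SG2024} treats this problem with a binary state and leaves the continuous case open.

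\begin{corollary}\label{cor:flex}
Let $c:[0,1]\to\mathbb R$ be convex. Suppose that $m^*\in(0,1)$ minimizes $V+c$ and that $V(m^*)>0$. Then Sender's value is $V(m^*)+c(m^*)$, and her optimal experiments are exactly those that are optimal for the known mean $r^*=m^*$.
\end{corollary}
\begin{proof}
See Appendix C.
\end{proof}

\subsection{Other Moment Conditions}
Let $h:[0,1]\to\mathbb R^k$ be continuous, and let $\mathcal M$ be the convex hull of its range. Let $c:\mathbb R^k\to(-\infty,\infty]$ be convex and finite at some interior point of $\mathcal M$. Sender maximizes
\[
J(\tau)=\inf_{T\in\Delta([0,1])}\left\{\int S_\tau\,dT+c\left(\int h\,dT\right)\right\}.
\]
Moment equalities and inequalities correspond to a cost that is zero on a convex set and infinite elsewhere.

\begin{proposition}\label{prop:mom}
There are a function $P=\lambda_0+\lambda\cdot h$, a number $\ell\in[0,1]$, and an experiment $\tau$ maximizing $J$ such that $G_\tau(q)=0$ for $q<\ell$ and
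\[
G_\tau(q)=\min\Big\{1,\ \min_{r\in[q,1]}P(r)\Big\}\qquad\text{for } q\geq\ell.
\]
\end{proposition}
\begin{proof}
See Appendix C.
\end{proof}

With $h(r)=r$, this gives a DTU or a point mass, including in the boundary cases omitted from Corollary \ref{cor:flex}. If Sender knows the mean $r^*$ and a variance in $(0,r^*(1-r^*))$, then $P$ is quadratic. The optimal distribution consists of an atom and an affine density on one interval.

Finally, suppose that Nature must choose a mean-preserving contraction of a distribution with support $0=z_0<\dots<z_k=1$. This is one equality and $k-1$ inequalities on the moments $h_j(r)=(r-z_{j-1})_+$. The optimal distribution consists of an atom and at most $k$ uniform pieces.

\section{Conclusion}

Truncated uniform distributions solve the maxmin persuasion problem with a known mean type for every prior, every mean, and every continuous marginal type. The uniform shape comes from the linearity of Nature's constraint, and the atom is what remains after unneeded information has been garbled away. With linear preferences, the value, all optimal distributions, and Nature's strategy can be read from one convex envelope. With nonlinear preferences or further moments, I have determined the shape of the solution but have no comparable formula for its parameters.

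\newpage
\section*{Appendix A: Omitted Proofs for Section \ref{sec:lin}}

\subsection*{A1: Feasible Guarantees}
The function $Q_G$ is nonincreasing, and $Q_G(s)$ has cdf $G$ when $s$ is uniform on $(0,1)$. For an admissible line $A(q)=\beta(u-q)$,
\begin{equation}\label{eq:quant}
1-G\geq A\text{ on }[0,1]\quad\Longleftrightarrow\quad Q_G(s)\geq u-s/\beta\text{ for all }s\in(0,1).
\end{equation}
Indeed, the left side gives $A(Q_G(s))\leq1-G(Q_G(s))\leq s$, and the right side gives $Q_G(s)>q$ for all $s<A(q)$.

The function $M$ is continuous and nonincreasing, and it is strictly decreasing wherever it is below $\bar\omega$. If a feasible $G$ has $1-G(r)=p>0$, then $M(p)\geq L_G(p)/p>r$. Conversely, if $M(p)>r$, pooling the highest fraction $p$ of states persuades type $r$ with probability at least $p$. Hence $K(r)=\sup\{p\in(0,1]:M(p)>r\}$, with $\sup\emptyset=0$. This is the formula in the text.

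Define the compact set
\[
\Gamma=\{(0,1)\}\cup\{(M(p),p/2):p\in[0,1]\}.
\]
An affine function $A$ \emph{lies below} $\Gamma$ if $A(r)\leq v$ for all $(r,v)\in\Gamma$. For an admissible line, this is equivalent to
\begin{equation}\label{eq:parab}
up-\frac{p^2}{2\beta}\leq L_F(p)\qquad\text{for all }p\in[0,1].
\end{equation}
For $p>0$, equality holds in \eqref{eq:parab} exactly when the line touches $(M(p),p/2)$.

\begin{lemma}\label{lm:feas}
For an admissible line $A(q)=\beta(u-q)$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $A$ is a guarantee of some feasible distribution;
\item $A$ lies below $\Gamma$;
\item $A\leq\kappa$ on $[0,1]$.
\end{enumerate}
When they hold, there is $\ell\in[0,\pi]$ such that the distribution with upper quantile function $\max\{u-s/\beta,\ell\}$ is feasible and has $A$ as a guarantee.
\end{lemma}
\begin{proof}
Suppose that $A$ is a guarantee of a feasible $G$. Integrating \eqref{eq:quant} and using $L_G\leq L_F$ gives \eqref{eq:parab}. So (i) implies (ii).

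Assume (ii), and let $Q^\ell(s)=\max\{u-s/\beta,\ell\}$. Taking $p=\beta u$ in \eqref{eq:parab} gives
\[
\int_0^1Q^0(s)\,ds=\beta u^2/2\leq L_F(\beta u)\leq\pi.
\]
Since $\int_0^1Q^\pi\geq\pi$, some $\ell\in[0,\pi]$ has $\int_0^1Q^\ell=\pi$. Let $s_0=\beta(u-\ell)_+$. For $p\leq s_0$, the inequality $\int_0^pQ^\ell\leq L_F(p)$ is \eqref{eq:parab}. On $[s_0,1]$ its left side is affine, its right side is concave, and it holds at both endpoints. It therefore holds throughout. So $Q^\ell$ defines a feasible distribution, and $A$ is a guarantee of it by \eqref{eq:quant}. This proves (i) and the final claim.

Under (ii), $A(r)\leq A(0)\leq1$ for $r<\pi$, and $A(r)\leq A(M(0))\leq0$ for $r\geq\bar\omega$. For $r\in[\pi,\bar\omega)$, taking $p=K(r)$ gives $A(r)\leq K(r)/2$. So (ii) implies (iii). Conversely, $M(p)\geq\pi$ and $K(M(p))\leq p$, so (iii) gives $A(M(p))\leq p/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:value}]
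By Lemma \ref{lm:guar}, $V(r^*)$ is the supremum of zero and the values $A(r^*)$ over admissible lines satisfying (i). The number $(\vex\kappa)(r^*)$ is nonnegative and is the maximum of $A(r^*)$ over affine $A\leq\kappa$. Any such $A$ that is positive at $r^*$ is admissible, because $\kappa(0)=1$ and $\kappa(1)=0$. The result follows from Lemma \ref{lm:feas}.
\end{proof}

\subsection*{A2: Contact Points}
Fix $r^*<\bar\omega$, so that $V(r^*)>0$. An affine function that lies below $\Gamma$ and is positive at $r^*$ is admissible, since $A(0)\leq1$ and $A(\bar\omega)\leq0$. By Lemma \ref{lm:feas}, the affine functions below $\Gamma$ that are highest at $r^*$ are exactly the supporting lines of $\vex\kappa$ at $r^*$. I call them \emph{optimal lines}.

\begin{lemma}\label{lm:contact}
Let $A(q)=\beta(u-q)$ be an optimal line.
\begin{enumerate}[label=(\roman*)]
\item It touches $\Gamma$ at points $(r_1,v_1)$ and $(r_2,v_2)$, possibly equal, with $r_1\leq r^*\leq r_2$.
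\item Suppose that it touches $(M(p),p/2)$ with $p>0$, and let $x=u-p/\beta$. Then $x=Q_F(p-)$ and $\E_F[(\omega-x)_+]=p^2/(2\beta)$.
\item It is the only optimal line.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set of contact points is compact. Suppose that none has first coordinate at most $r^*$. Then for some $z>r^*$, none has first coordinate at most $z$, so $A$ is uniformly slack on that part of $\Gamma$. For small $\varepsilon>0$, the function $A(q)+\varepsilon(z-q)$ lies below $\Gamma$ and is higher at $r^*$, a contradiction. The other side is symmetric.

(ii) Inequality \eqref{eq:parab} binds at $p$. Comparing left derivatives gives $Q_F(p-)\leq x$. If $p<1$, comparing right derivatives gives $Q_F(p+)\geq x$, so both limits equal $x$ by monotonicity. If $p=1$, then $x=u-1/\beta\leq0$, so $Q_F(1-)=x=0$. In both cases $Q_F\geq x$ on $(0,p)$ and $Q_F\leq x$ on $(p,1)$. Hence
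\[
\E_F[(\omega-x)_+]=L_F(p)-px=p^2/(2\beta).
\]

(iii) Suppose that there are two distinct optimal lines. They meet only at $r^*$. Their average is optimal and touches $\Gamma$ only where both lines do. By (i), both lines therefore touch a point of $\Gamma$ with first coordinate $r^*$. Since $0<r^*<\bar\omega$, that point is $(M(p),p/2)$ with $p>0$. By (ii), both lines also pass through $(Q_F(p-),p)$, so they coincide.
\end{proof}

\subsection*{A3: Proof of Proposition \ref{prop:linear}}
By Lemma \ref{lm:contact}(iii), $V$ has a unique supporting line $A^*$ at $r^*$, so it is differentiable there. By Lemma \ref{lm:contact}(i), $A^*$ touches $\Gamma$ at some point other than $(0,1)$, so $p^*$ is well defined. If $p^*=0$, then $u=\bar\omega$.

\emph{Part (a).} By Lemma \ref{lm:guar}, $G$ is optimal if and only if it has a guarantee equal to $V(r^*)$ at $r^*$. By Lemma \ref{lm:feas}, such a guarantee is an optimal line, so it is $A^*$. For optimal $G$, \eqref{eq:quant} gives $Q_G(s)\geq u-s/\beta$, while
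\[
L_G(p^*)\leq L_F(p^*)=\int_0^{p^*}(u-s/\beta)\,ds.
\]
Thus $Q_G(s)=u-s/\beta$ almost everywhere on $(0,p^*)$, and hence everywhere on it by monotonicity. If $p^*>0$, this gives $\max\supp(G)=u$. If $p^*=0$, then $u\leq\max\supp(G)\leq\bar\omega=u$.

\emph{Part (b).} Let $G^*$ be the distribution that Lemma \ref{lm:feas} assigns to $A^*$. It is optimal, so $\ell\leq u$ by (a), and $G^*$ is the DTU \eqref{eq:dtu}. Its mean is $\ell+\beta(u-\ell)^2/2$, which is strictly increasing in $\ell$ on $[0,u]$. Setting the mean equal to $\pi$ gives the stated formula.

Consider any optimal DTU, with parameters $(\beta',u',\ell')$. By (a), $u'=u$. If $\ell'=u$, it is a point mass and I may take $\beta'=\beta$. Otherwise (a) gives $\beta'\geq\beta$. The line $\beta'(u-q)$ is a guarantee of this DTU, so optimality of $A^*$ gives $\beta'\leq\beta$. The mean then determines $\ell'=\ell$.

Finally, every optimal $G$ satisfies, for $z\in[0,1]$,
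\[
\int_z^1(1-G(q))\,dq\geq\max\left\{\pi-z,\ \int_z^1(A^*(q))_+\,dq\right\}.
\]
For $G^*$, the left side equals the first term when $z\leq\ell$ and the second when $z\geq\ell$. Since the means agree, $G^*$ is a mean-preserving contraction of $G$.

\emph{Part (c).} Suppose that $Q_F$ is constant on $(p^*,1)$, and let $G$ be optimal. On $[p^*,1]$, the concave function $L_G$ lies below the affine function $L_F$ and agrees with it at both endpoints. So $L_G=L_F$ there. Together with (a), this determines $G$.

Now suppose that $Q_F$ is not constant on $(p^*,1)$. Let $s_0=\beta(u-\ell)$ and $D=L_F-L_{G^*}$. By (a), $s_0\geq p^*$ and $D(p^*)=D(1)=0$. If $s_0=p^*$, then $Q_F$ averages $\ell$ on $(p^*,1)$. But $Q_F\leq u-p^*/\beta=\ell$ on that interval, by Lemma \ref{lm:contact}(ii) if $p^*>0$ and because $u=\bar\omega$ if $p^*=0$. Then $Q_F$ would be constant there. Hence $s_0>p^*$.

By maximality of $p^*$, $D>0$ on $(p^*,s_0]$. It follows that $s_0<1$. It also follows that $\ell>0$, since $\ell(1-s_0)=\pi-L_{G^*}(s_0)\geq D(s_0)$. Fix $s_-\in(p^*,s_0)$ and $s_+\in(s_0,1)$. Because $D$ is concave on $[s_0,1]$, there is $\gamma>0$ with $D(p)\geq\gamma(1-p)$ on $[s_-,1]$. For $\varepsilon>0$, define
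\[
Q(s)=\begin{cases}\max\{u-s/\beta,\ \ell+\varepsilon\} & s<s_+,\\ \ell-\varepsilon' & s\geq s_+,\end{cases}
\]
where $\varepsilon'>0$ makes $\int_0^1Q=\pi$. As $\varepsilon\to0$, also $\varepsilon'\to0$. For small $\varepsilon$, the function $Q$ is nonincreasing, takes values in $[0,1]$, satisfies $Q(s)\geq u-s/\beta$, and equals $Q_{G^*}$ on $(0,s_-)$. Moreover, for $p\geq s_-$,
\[
\int_0^p(Q-Q_{G^*})=\int_p^1(Q_{G^*}-Q)\leq\varepsilon'(1-p)\leq D(p).
\]
So $Q$ defines a feasible distribution other than $G^*$. It is optimal by \eqref{eq:quant} and (a).

\emph{Part (d).} To each contact point $(r,v)$ of $A^*$ with $\Gamma$, I assign a type distribution with mean $r$ that holds every feasible $G$ to at most $v$. Use $\delta_0$ for $(0,1)$ and $\delta_{\bar\omega}$ for $(\bar\omega,0)$. For $(M(p),p/2)$ with $p>0$, use $U[x,u]$, with $x\geq0$ as in Lemma \ref{lm:contact}(ii). Its mean is $u-p/(2\beta)=M(p)$. Against it, a feasible $G$ earns
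\[
\frac{1}{u-x}\int_x^u(1-G(r))\,dr\leq\frac{\E_G[(q-x)_+]}{u-x}\leq\frac{\E_F[(\omega-x)_+]}{p/\beta}=\frac p2.
\]
Mix the distributions assigned to the two points in Lemma \ref{lm:contact}(i) so that the mean is $r^*$. The mixture holds Sender to $A^*(r^*)=V(r^*)$. \qed

\subsection*{A4: Proofs of the Corollaries}
\begin{proof}[Proof of Corollary \ref{cor:small}]
The line $1-q/u$ lies below $\Gamma$ if and only if $u\leq2M(p)/(2-p)$ for all $p$, that is, $u\leq\hat u$. So the only candidate with $A^*(0)=1$ is $\hat A(q)=1-q/\hat u$. It touches $\Gamma$ at $(0,1)$ and $(\hat r,\hat p/2)$. Any affine function below $\Gamma$ is therefore below $\hat A$ on $[0,\hat r]$, and $\hat A$ is optimal for $r^*\leq\hat r$. It has no contact point to the right of $\hat r$, so by Lemma \ref{lm:contact}(i) it is not optimal for $r^*>\hat r$.

The parameters follow from Proposition \ref{prop:linear}(b). An optimal $G$ satisfies $G(q)\leq\min\{1,q/\hat u\}$, with equality at $0$ and on $[\hat u,1]$. This determines its concavification.
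\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uni}]
Write $Q=Q_F$, and let $f$ be the density. On $(0,1)$, the derivative $Q'=-1/f(Q)$ is nondecreasing up to some point $s_m$ and nonincreasing after it. Integration by parts gives $p^2M'(p)=\int_0^psQ'(s)\,ds$, and so
\[
p^3M''(p)=N(p):=2\int_0^ps\,\big(Q'(p)-Q'(s)\big)\,ds.
\]
Thus $N(p)\geq0$ for $p\leq s_m$. For $s_m\leq p<p'$,
\[
N(p')-N(p)=p^2\big(Q'(p')-Q'(p)\big)+2\int_p^{p'}s\,\big(Q'(p')-Q'(s)\big)\,ds\leq0.
\]
Hence $M$ is convex on $[0,p_1]$ and concave on $[p_1,1]$ for some $p_1\in[0,1]$. Since $M'(1-)=Q(1-)-\pi=-\pi$, setting $M(s)=\pi(2-s)$ on $[1,2]$ makes $M$ concave on $[p_1,2]$.

The function $M(s)-\hat u(2-s)/2$ is nonnegative on $[0,2]$, and its first zero is $\hat p\leq1$. A nonnegative concave function with an interior zero vanishes identically, so $\hat p\leq p_1$. Therefore $M$ is convex on $[0,\hat p]$.

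Let $p=K(r^*)=1-F(x)$, which lies in $(0,\hat p)$, and let $t$ be the tangent to $M$ at $p$. Then $t\leq M$ on $[0,\hat p]$, and the slope of $t$ is at most $M'(\hat p-)\leq-\hat u/2$. It follows that $t(s)\leq\hat u(2-s)/2\leq M(s)$ on $[\hat p,2]$.

Since $M'(p)=(x-r^*)/p$, the tangent is $t(s)=u-s/(2\beta)$, with $u$ and $\beta$ as in the statement. The inequalities $t\leq M$ on $[0,1]$ and $t(2)\leq0$ say that $\beta(u-q)$ lies below $\Gamma$. This line touches $\Gamma$ at $(r^*,p/2)$, so it is optimal. The proof of Proposition \ref{prop:linear}(d) gives Nature's strategy.
\end{proof}

\section*{Appendix B: Omitted Proofs for Section \ref{sec:gen}}

\subsection*{B1: Proof of Lemma \ref{lm:trunc}}
\emph{Step 1: finitely many posteriors.} Let $\mu_1,\dots,\mu_n$ be beliefs, and let $q_1\geq\dots\geq q_n$ satisfy $\theta(\mu_i)\geq q_i$. Let $\mathcal D$ be the set of tuples $(\nu_1,\dots,\nu_n)$ such that $\nu_i=\sum_jB_{ij}\mu_j$ for some doubly stochastic matrix $B$, and
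\[
\theta(\nu_i)\geq q_i\qquad\text{for all }i<n.
\]
The last belief is deliberately left unconstrained. The set $\mathcal D$ is nonempty and compact. Let $(g_j)$ be dense in the unit ball of $C(\Omega)$, and put $\Phi(\mu)=\sum_j2^{-j}(\int g_j\,d\mu)^2$. This function is continuous and strictly convex.

Choose a tuple in $\mathcal D$ that minimizes $\sum_i\Phi(\nu_i)$, and reorder it so that $\theta(\nu_1)\geq\dots\geq\theta(\nu_n)$. The reordered tuple is still in $\mathcal D$, because for each $i<n$ at least $i$ of the beliefs have marginal type at least $q_i$.

Suppose that some $i<n$ has $\theta(\nu_i)>q_i$ and $\nu_i\neq\nu_n$. Replace $\nu_i$ and $\nu_n$ by
\[
(1-\varepsilon)\nu_i+\varepsilon\nu_n\qquad\text{and}\qquad\varepsilon\nu_i+(1-\varepsilon)\nu_n.
\]
By continuity of $\theta$, the new tuple is in $\mathcal D$ for small $\varepsilon>0$. It has a strictly smaller objective, a contradiction. So $\theta(\nu_i)$ equals either $q_i$ or $\theta(\nu_n)$. Since it is at least as large as both,
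\begin{equation}\label{eq:finite}
\theta(\nu_i)=\max\{q_i,\theta(\nu_n)\}\qquad\text{for all }i<n.
\end{equation}

\emph{Step 2: passing to the limit.} Choose measures $\tau_n=\frac1n\sum_i\delta_{\mu_i^n}$ that converge weakly to $\tau$; almost every sequence of empirical measures of $\tau$ will do. They need not average exactly to $\mu_0$. Order the beliefs so that $\theta(\mu_i^n)$ is nonincreasing in $i$, and set
\[
q_i^n=\min\{\theta(\mu_i^n),\,Q_H(i/n)\}.
\]
Weak convergence implies that $\theta(\mu^n_{\lceil ns\rceil})\to Q_{G_\tau}(s)$ for almost every $s\in(0,1)$. Since $G_\tau\leq H$ gives $Q_{G_\tau}\geq Q_H$, it follows that $q^n_{\lceil ns\rceil}\to Q_H(s)$ almost everywhere.

Apply Step 1 to obtain beliefs $\nu_i^n$, and let $\tau_n'=\frac1n\sum_i\delta_{\nu_i^n}$. By compactness, along a subsequence $\tau_n'\to\tau'$ and $\theta(\nu_n^n)\to\ell$. For continuous convex $\phi$, Jensen's inequality gives $\int\phi\,d\tau_n'\leq\int\phi\,d\tau_n$, and hence $\int\phi\,d\tau'\leq\int\phi\,d\tau$. Taking $\phi$ affine shows that $\tau'$ averages to $\mu_0$. So $\tau'$ is an experiment and a garbling of $\tau$.

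By \eqref{eq:finite}, the marginal type under $\tau'$ is distributed as $\max\{Q_H(s),\ell\}$ with $s$ uniform. Its cdf is zero below $\ell$ and equals $H$ from $\ell$ onward. \qed

\subsection*{B2: Optimal Guarantees}
\begin{lemma}\label{lm:closed}
Let $\tau_n\to\tau$ be experiments. Suppose that $A_n\leq S_{\tau_n}$ on $[0,1]$ and that $A_n$ converges pointwise to a continuous function $A$. Then $A\leq S_\tau$ on $[0,1]$.
\end{lemma}
\begin{proof}
Since $\theta$ is continuous, $G_{\tau_n}\to G_\tau$ weakly. The inequality passes to the limit at continuity points of $G_\tau$ and extends to $[0,1)$ by right-continuity. It holds at $1$ because $A_n(1)\leq0$.
\end{proof}

The next lemma shows that slack near the top of an optimal guarantee could be used to improve it.

\begin{lemma}\label{lm:slack}
Let $A(q)=\beta(u-q)$ be a guarantee of $\tau$ with $A(r^*)=V(r^*)>0$. Then $S_\tau(q_0)=A(q_0)$ at every $q_0\in[0,u]$ with $A(q_0)<K(u)$. Moreover, $S_\tau(u)=0$.
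\end{lemma}
\begin{proof}
Suppose that $q_0\in[0,u]$ and that $\alpha:=A(q_0)\geq0$ is strictly below both $K(u)$ and $S_\tau(q_0)$. By the definition of $K$ and right-continuity, there are an experiment $\sigma$ and a point $u'\in(u,1)$ with $\gamma:=S_\sigma(u')>\alpha$. Let $\sigma^-$ be the restriction of $\sigma$ to $\{\theta\leq u'\}$. It has mass $1-\gamma$. Let $\nu$ be its average belief, chosen arbitrarily if $\gamma=1$.

Choose $b>0$ with $\alpha+b<S_\tau(q_0)$. Rank the posteriors of $\tau$ by $\theta$, splitting ties proportionally. Let $\tau^+$ be the top mass $\alpha$, and let $\tau^0$ be the next mass $b$. By right-continuity of $S_\tau$, there is $q_1>q_0$ such that $\theta\geq q_1$ almost everywhere under $\tau^0$.

For $\eta\in(0,1)$, modify the experiment $(1-\eta)\tau+\eta\sigma$ as follows. Remove $\eta\sigma^-$. Scale up $(1-\eta)\tau^0$ to have mass $(1-\eta)b+\eta(1-\gamma)$, and move each of its beliefs $\mu$ to $(1-t)\mu+t\nu$, where
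\[
t=\frac{\eta(1-\gamma)}{(1-\eta)b+\eta(1-\gamma)}.
\]
Total mass and average belief are unchanged, so the result is an experiment $\tau'$. The map $(t,\mu)\mapsto\theta((1-t)\mu+t\nu)$ is uniformly continuous. I can therefore fix $\eta$ small enough that all moved beliefs have marginal type above $q_0$.

For $q\leq q_0$, using $1-A(q)\geq\beta q$,
\[
S_{\tau'}(q)=(1-\eta)S_\tau(q)+\eta\geq A(q)+\eta\beta q.
\]
For $q_0\leq q\leq u'$, count only $\tau^+$ and the part of $\sigma$ above $u'$. Since $A(q)\leq\alpha$,
\[
S_{\tau'}(q)\geq(1-\eta)\min\{S_\tau(q),\alpha\}+\eta\gamma\geq A(q)+\eta(\gamma-\alpha).
\]
For $q\geq u'$,
\[
S_{\tau'}(q)\geq0\geq A(q)+\beta(u'-u).
\]
Let $\delta=\min\{\eta\beta,\ \eta(\gamma-\alpha),\ \beta(u'-u)\}>0$. Then $A(q)+\delta q$ is a guarantee of $\tau'$ that exceeds $V(r^*)$ at $r^*$. This contradiction proves the first claim.

If $S_\tau(u)>0$, then $A(u)=0<S_\tau(u)\leq K(u)$, which contradicts the first claim at $q_0=u$.
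\end{proof}

\subsection*{B3: Proof of Proposition \ref{prop:general}}
Call $A$ an \emph{optimal guarantee at} $r^*$ if it is a guarantee of some experiment and $A(r^*)=V(r^*)$. By Lemma \ref{lm:guar}, $V(r^*)>0$, and any optimal guarantee is a supporting line of $V$.

\emph{Existence.} Take experiments $\tau_n$ with guarantees $A_n$ such that $0<A_n(r^*)\to V(r^*)$. These lines are admissible, with $u_n>r^*$ and $\beta_n\leq1/r^*$. Along a subsequence, both $\tau_n$ and $A_n$ converge. By Lemma \ref{lm:closed}, the limits are an optimal experiment and an optimal guarantee.

\emph{Uniqueness.} Suppose that $A_0\neq A_1$ are optimal guarantees at $r^*$, belonging to experiments $\tau_0$ and $\tau_1$. They share a positive value at $r^*$, so their zeros differ; say $u_0<u_1$. Their average is an optimal guarantee of $\tau=(\tau_0+\tau_1)/2$, and its zero $u$ lies in $(u_0,u_1)$. But then $S_\tau(u)\geq A_1(u)/2>0$, contradicting Lemma \ref{lm:slack}. So there is a unique optimal guarantee $A^*$. With Lemma \ref{lm:guar}, this proves (a), and Lemma \ref{lm:slack} gives (c).

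\emph{Differentiability.} The convex function $V$ is continuous and positive near $r^*$. Let $r_n\to r^*$, and let $A_n$ be the optimal guarantee at $r_n$. By compactness and Lemma \ref{lm:closed}, every limit point of $(A_n)$ is an optimal guarantee at $r^*$. Hence $A_n\to A^*$. The slopes of $A_n$ converge to the right derivative of $V$ if $r_n\downarrow r^*$, and to the left derivative if $r_n\uparrow r^*$. Both derivatives therefore equal $-\beta$.

\emph{Part (b).} The function $H=\min\{1,1-A^*\}$ is a cdf on $[0,1]$, and every optimal $\tau$ has $G_\tau\leq H$. The garbling $\tau'$ from Lemma \ref{lm:trunc} also has $G_{\tau'}\leq H$, so it is optimal by (a). By (c), $\ell\leq u$. Thus $G_{\tau'}$ is the DTU \eqref{eq:dtu}. \qed

\section*{Appendix C: Omitted Proofs for Section \ref{sec:ext}}

\begin{proof}[Proof of Corollary \ref{cor:flex}]
Let $A^*$ be the tangent to $V$ at $m^*$. By Proposition \ref{prop:general}, the convex functions $A^*+c$ and $V+c$ have the same one-sided derivatives at $m^*$. So $m^*$ also minimizes $A^*+c$. An experiment that is optimal for the known mean $m^*$ has $W_\tau\geq A^*$, and hence secures $V(m^*)+c(m^*)$. Any other experiment secures at most $W_\tau(m^*)+c(m^*)$, which is strictly less.
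\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
I use the sandwich form of Fenchel's duality theorem \citep[Theorem 31.1]{R1970}. It states that if a proper concave function on $\mathbb R^k$ lies below a proper convex function, and the relative interiors of their domains meet, then some affine function lies between them.

Let
\[
w_\tau(m)=\inf\left\{\int S_\tau\,dT:\int h\,dT=m\right\}.
\]
This function is convex, takes values in $[0,1]$ on $\mathcal M$, and is infinite elsewhere. Let $m_0$ be an interior point of $\mathcal M$ at which $c$ is finite. Since $c$ has an affine minorant, $J(\tau)=\inf_m\{w_\tau(m)+c(m)\}$ is finite, and so is $J^*=\sup_\tau J(\tau)$. The domain of $c$ meets the interior of $\mathcal M$, and therefore so does its relative interior.

Take $\tau_n$ with $J(\tau_n)\to J^*$. The sandwich theorem gives affine functions $\psi_n$ with
\[
J(\tau_n)-c\leq\psi_n\leq w_{\tau_n}.
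\]
They are at most $1$ on $\mathcal M$ and are bounded below at the interior point $m_0$, so their coefficients are bounded. Pass to a subsequence along which $\psi_n\to\psi$ and $\tau_n\to\tau$. Then $\psi+c\geq J^*$. Also $\psi_n(h(r))\leq w_{\tau_n}(h(r))\leq S_{\tau_n}(r)$, so Lemma \ref{lm:closed} gives $\psi\circ h\leq S_\tau$.

Let $P=1-\psi\circ h$. Any experiment whose cdf lies below $P$ secures at least $\inf(\psi+c)\geq J^*$, and so is optimal. Since $G_\tau\leq P$ and $G_\tau$ is nondecreasing,
\[
G_\tau(q)\leq H(q):=\min\Big\{1,\ \min_{r\in[q,1]}P(r)\Big\}.
\]
The function $H$ is continuous, nondecreasing, and nonnegative, and $H(1)=1$. It is therefore a cdf on $[0,1]$. Lemma \ref{lm:trunc} gives a garbling of $\tau$ with the stated distribution. Its cdf lies below $H\leq P$, so it is optimal.
\end{proof}

\end{document}
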